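\documentclass[10pt,aps,prl,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eff}{{\rm eff}}

\begin{document}

\title{Emergent Gravity at Finite Drive Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle in a rapidly oscillating field moves in an effective curved
space, whose metric is known through the fourth power of the field. We
obtain this metric to all orders and show that it persists at finite
amplitude. Its inverse is the time average of the flat inverse metric in
coordinates comoving with the micromotion. For an explicit family of drives
the result is $\gamma=(1-F^2)^{3/2}$, where $F$ is the gradient of the force
amplitude. The slow classical and quantum motion obeys error bounds that do
not require a weak drive, and every Riemannian metric on a compact region of
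$\mathbb R^d$ can be approximated. For a single-harmonic drive we also derive
the complete next-to-next-to-leading quantum Hamiltonian in any dimension.
\end{abstract}

\maketitle

The averaged action of a rapidly oscillating force stabilizes the inverted
pendulum \cite{Kapitza}, confines ions in Paul traps \cite{Paul}, and
underlies Floquet engineering \cite{Goldman,Bukov}. Its theory is an
expansion in the inverse frequency, developed for classical
\cite{Bogoliubov,Beneke} and quantum \cite{Rahav,Venkatraman} systems. Penin
and Su \cite{PS} found that at the next-to-leading order (NLO) the slow motion
takes place in a curved space with the metric $\gamma=1-\frac32F^2$, and they
quantized it at that order. Besharat and Penin \cite{BP} recently extended the
classical Lagrangian to the next-to-next-to-leading order (NNLO) in any
dimension. In these results the curvature is only a small correction to the
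ponderomotive force, and nongeometric terms quartic in the velocity enter
together with the second correction to the metric. It has therefore remained
open whether the geometry exists beyond its first approximation. Here we show
that it does. We first map the driven system exactly onto a particle in a
periodically deformed flat space, where averaging needs a small velocity but
not a small amplitude. This gives the metric to all orders, and in closed form
for a family of drives of finite strength. We then treat the quantum problem
in the same way. As a by-product we carry the quantum Hamiltonian of
Ref.~\cite{PS} one order further.

We set the mass, the drive frequency and the length scale of the field to one,
and consider
\begin{equation}
H=\tfrac12p^2+V(x,t),\qquad x\in\mathbb R^d,
\label{H}
\end{equation}
with $V$ smooth, $2\pi$-periodic and even in $t$. The system of
Refs.~\cite{PS,BP} is
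\begin{equation}
V=V_g(x)+V_f(x)\cos t .
\label{single}
\end{equation}
We write $f=\partial V_f$ for the force amplitude, $F$ and $G$ for the Hessians
of $V_f$ and $V_g$, and $F_{ijk\dots}$ for the higher derivatives of $V_f$.
Repeated indices are summed, $\av{\cdot}$ is the average over a period, and
``bounded'' means bounded together with all derivatives.

There are two parameters: the amplitude $\epsilon$ of the drive,
$f=O(\epsilon)$, and the velocity $v$ of the slow motion. The ponderomotive
potential $f^2/4$ accelerates the particle to $v\sim\epsilon$, which is why
the usual power counting identifies them. This potential can, however, be
cancelled by another one without removing the curvature. We therefore keep $v$
and $\epsilon$ independent and expand only in $v$.

Let $x=\varphi(y,t)$ be a smooth family of diffeomorphisms of $\mathbb R^d$,
periodic and even in $t$. Assume that the Jacobian $J_{ai}=\partial_i\varphi_a$
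and its inverse $e=J^{-1}$ are bounded. We call $\varphi$ a \emph{frame} if
\begin{equation}
\ddot\varphi+(\partial V)(\varphi,t)=e^T\partial u
\label{frame}
\end{equation}
for some even periodic function $u(y,t)$, the residual potential. Dots on
$\varphi$ are taken at fixed $y$. For $u=0$ a frame is a family of periodic
orbits that fills the space.

Multiplying Eq.~(\ref{frame}) by $J^T$ gives
$\partial_t(J^T\dot\varphi)=\partial(u-V+\dot\varphi^2/2)$, where $V$ is
evaluated at $\varphi$. Since $\dot\varphi=0$ at $t=0$,
\begin{equation}
J^T\dot\varphi=\partial\sigma,\qquad
\sigma=\int_0^t\big(u-V+\tfrac12\dot\varphi^2\big)dt' .
\label{sigma}
\end{equation}
The velocity $\dot\varphi$ also vanishes at $t=2\pi$, so $\sigma(y,2\pi)$ is a
constant. We remove it by shifting $u$, which makes $\sigma$ periodic. On a
path $x=\varphi(y(t),t)$ we have $\dot x=\dot\varphi+J\dot y$, and therefore
\begin{equation}
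\tfrac12\dot x^2-V=\tfrac12(J\dot y)^2-u+\frac{d\sigma}{dt}.
\end{equation}
Thus Eq.~(\ref{H}) is exactly equivalent to
\begin{equation}
H'=\tfrac12(ee^T)_{ij}\pi_i\pi_j+u,\qquad p=\dot\varphi+e^T\pi .
\label{Hprime}
\end{equation}
The large oscillating force has disappeared. What remains of it is a periodic
deformation of the flat metric.

Suppose now that $u=v^2w$ with $w$ bounded, and put $\pi=vP$ and $H'=v^2K$.
The motion of $(y,P)$ is generated by $vK$. It is slow at any drive amplitude,
and standard averaging \cite{Bogoliubov,SVM} applies. We recall the
construction in a form that also covers the quantum case. A periodic canonical
transformation with the generator $v^nZ_n(t)$ replaces $K$ by
\begin{equation}
\sum_{k\ge0}\frac{(-v^n{\rm ad}_{Z_n})^k}{k!}
\Big(K-\frac{v^{n-1}\dot Z_n}{k+1}\Big),
\label{Lie}
\end{equation}
where ${\rm ad}_Z=\{Z,\cdot\}$. For $n=1,2,\dots$ we take $\dot Z_n$ to be the
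oscillating part of the coefficient of $v^{n-1}$, with $\av{Z_n}=0$. After
$N+1$ steps the Hamiltonian is static through order $v^N$. Every step preserves
the symmetry $(v,t)\to(-v,-t)$, so the static terms are even in $v$.

Write $K=\bar K+\tilde K$ with $\bar K=\av K$. The first step gives
$\bar K-v\,{\rm ad}_{Z_1}(\bar K+\tilde K/2)
+v^2{\rm ad}_{Z_1}^2(\bar K/2+\tilde K/3)+\dots$, and the later steps do not
change the mean at order $v^2$. Hence
\begin{equation}
K_\eff=\bar K+v^2\big\langle\{Z_1,\{Z_1,\tfrac12\bar K+\tfrac13\tilde K\}\}
\big\rangle+O(v^4),
\label{Keff}
\end{equation}
where $\dot Z_1=\tilde K$. Terms linear in $\tilde K$ have zero mean, so all
corrections to $\bar K$ are at least quadratic in $\tilde K$.

For bounded $P$ each step is the flow of a smooth generator, and the remainder
after $N+1$ steps is $O(v^{N+1})$ together with its derivatives. We apply
Gronwall's inequality in the slow time $\tau=vt$. It shows that the transformed
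exact trajectory follows $K_\eff$, truncated at $v^N$, with an error
$O(v^{N+1})$ on any fixed interval $|\tau|\le T$. The constants depend on $T$,
on the initial momentum and on the bounds for $e$ and $w$, none of which has to
be small. In the original variables
\begin{equation}
\begin{split}
&H_\eff=\tfrac12\gamma^{ij}\pi_i\pi_j+\Phi+O(v^4),\\
&\gamma^{-1}=\av{ee^T},\qquad \Phi=\av u .
\end{split}
\label{main}
\end{equation}
This is the emergent metric at finite amplitude. It transforms as a tensor when
the labels $y$ are changed. At every instant $ee^T$ describes a flat space, but
its average in general does not. The first two terms of $H_\eff$ reproduce
$(y,P)$ up to $O(v)$. At times $t\in\pi\mathbb Z$, where $Z_1$ vanishes, the
error is $O(v^2)$.

Frames of finite amplitude can be written down explicitly. Take
\begin{equation}
\varphi=y+s(t)\,\partial W(y),
\label{ray}
\end{equation}
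where $s$ is even and periodic, $\partial\partial W$ is bounded, and
$\sup|s|\,\|\partial\partial W\|<1$. By the contraction principle $\varphi$ is
a diffeomorphism. Moreover,
$J^T\ddot\varphi=\ddot s\,\partial[W+s(\partial W)^2/2]$ is a gradient. For any
chosen $u$, Eq.~(\ref{frame}) therefore holds for the potential defined by
\begin{equation}
V(\varphi(y,t),t)=-\ddot s\big[W+\tfrac12s(\partial W)^2\big]+u(y,t).
\label{drive}
\end{equation}
For $s=\cos t$, $W=V_f$ and $u=\Phi(y)$ this potential begins as
\begin{equation}
V=V_f\cos t-\tfrac14f^2(1+\cos2t)+\Phi+\dots
\label{completion}
\end{equation}
It is the drive of Eq.~(\ref{single}), with the ponderomotive potential
subtracted and with higher harmonics that make the micromotion exactly
$f\cos t$. Now $e=(1+F\cos t)^{-1}$ is symmetric. Applying
$\av{(1+\lambda\cos t)^{-2}}=(1-\lambda^2)^{-3/2}$ to the eigenvalues of $F$,
we find
\begin{equation}
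\gamma=\big(1-F^2\big)^{3/2}
\label{closed}
\end{equation}
for all amplitudes with $\sup\|F\|<1$. The coefficient $3/2$ of Ref.~\cite{PS}
is the exponent in this formula.

As an example, let $d=2$ and let $V_f={\rm Re}\,\mathcal W(y_1+iy_2)$ near some
point, with $\mathcal W$ holomorphic. Then $F^2=\zeta\equiv|\mathcal W''|^2$,
and the scalar curvature is
\begin{equation}
R=-\frac{3\,\Delta\ln(1-\zeta)}{2(1-\zeta)^{3/2}}
=\frac{6|\mathcal W'''|^2}{(1-\zeta)^{7/2}} .
\label{R2}
\end{equation}
It is independent of $v$ and can be arbitrarily large.

The relation to relativity is no longer post-Newtonian. Choose
$\Phi=-v^2/(2\alpha^2)$ with a positive function $\alpha(y)$ such that
$\alpha^{-2}$ is bounded. Then
$\bar K=\frac12(\gamma^{ij}P_iP_j-\alpha^{-2})$ is the Hamiltonian of the
geodesics of the static spacetime
\begin{equation}
ds^2=\alpha^2(dy^0)^2-\gamma_{ij}dy^idy^j
\label{spacetime}
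\end{equation}
with unit Killing energy and affine parameter $\tau$. They are timelike for
$\bar K<0$ and null for $\bar K=0$. The limit $v\to0$ thus retains the full
relativistic motion.

The spatial metric is also at our disposal. Let $\gamma_*$ be a smooth metric
on a neighborhood of a compact set $\mathcal D\subset\mathbb R^d$. After a
constant stretching of the coordinates, $\gamma_*^{-1}-1$ is positive definite
on $\mathcal D$. Following Nash \cite{Nash}, we write there
\begin{equation}
\gamma_*^{-1}-1=\sum_{j=1}^m\beta_j^2(y)\,n_jn_j^T ,
\label{Nash}
\end{equation}
with constant unit vectors $n_j$ and smooth compactly supported $\beta_j$.
Such a decomposition exists near each point, and the local ones are joined by
a partition of unity made of squares.

Divide $0\le t\le\pi$ into $mM$ equal slots labeled by $j\le m$ and $k\le M$,
and extend the construction evenly in $t$. In each slot use Eqs.~(\ref{ray})
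and (\ref{drive}) with the same smooth bump $s\ge0$, which has maximum one and
vanishes near the ends. Take
\begin{equation}
W=-\kappa^{-2}r_j(y)\cos\theta,\quad
\theta=\kappa\,n_j\!\cdot y+\frac{2\pi k}{M},
\end{equation}
with smooth compactly supported $r_j$ and $|r_j|<1$. The Hessian of $W$ is a
smooth function of $(y,\theta,1/\kappa)$ and equals $r_jn_jn_j^T\cos\theta$ at
$1/\kappa=0$. For fixed large $\kappa$ and $M\to\infty$, the sum over $k$ in
Eq.~(\ref{main}) converges with all derivatives to an integral over $\theta$.
This integral no longer contains the phase $\kappa n_j\cdot y$ and is smooth in
$(y,1/\kappa)$. Letting $\kappa\to\infty$ we obtain, again with all
derivatives,
\begin{equation}
\gamma^{-1}\to1+\frac1m\sum_j\Lambda(r_j^2)\,n_jn_j^T ,
\end{equation}
where $\Lambda(z)$ is the slot average of $(1-zs^2)^{-3/2}-1$. On $[0,1)$ this
function is analytic, has $\Lambda'>0$, and grows from zero to infinity. The
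equations $\Lambda(r_j^2)=m\beta_j^2$ therefore have smooth solutions, equal to
$\beta_j$ times a positive function.

Hence, for any $l$, a real periodic potential produces a metric arbitrarily
close to $\gamma_*$ in $C^l(\mathcal D)$. The drive is fixed first and $v$ is
then taken small. For instance, the geodesics in any compact part of the
Schwarzschild exterior, including the photon sphere, can be reproduced to any
prescribed accuracy.

There is a restriction on the sources of such a drive. Define
$S(\varphi(y,t),t)=\sigma(y,t)$. By Eq.~(\ref{sigma}),
\begin{equation}
\partial_xS=\dot\varphi,\qquad
\partial_tS+\tfrac12(\partial_xS)^2+V=u .
\label{HJ}
\end{equation}
For $u=0$, apply the Laplacian and average along an orbit. The total derivative
of $\Delta S$ drops out, leaving
\begin{equation}
\av{(\partial_a\partial_bS)^2}=-\av{\Delta V}.
\end{equation}
If $\Delta V=0$, then $\dot J=(\partial\partial S)J=0$ and $\gamma$ is flat.
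Finite curvature at $v\to0$ thus cannot be produced by electrodes in vacuum
alone. It needs, for example, optical potentials or space charge.

Let us return to the single harmonic, Eq.~(\ref{single}), with bounded
$V_f=O(\epsilon)$ and $V_g=O(\epsilon^2)$. We look for $\varphi=y+\xi$ with
$\av\xi=0$ and a static residual potential $u=\Phi(y)$. Consider the equations
\begin{equation}
\begin{split}
&\ddot\xi=\big[e^T\partial\Phi-(\partial V)(y+\xi,t)\big]_{\rm osc},\\
&\Phi=\av{V(y+\xi,t)-\tfrac12\dot\xi^2},
\end{split}
\label{rec}
\end{equation}
where ``osc'' removes the mean. They determine $\xi$ and $\Phi$ order by order
in $\epsilon$, since the right side of the first equation contains only lower
orders of $\xi$. They also imply Eq.~(\ref{frame}). Indeed, the difference of
its two sides is independent of $t$ by the first equation. Multiply this
difference by $J^T$, average, and use $\av J=1$. The result is
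$\partial\av{V-\dot\xi^2/2}-\partial\Phi$, which vanishes by the second
equation. The symmetry $(\epsilon,t)\to(-\epsilon,t+\pi)$ makes all averaged
quantities even in $\epsilon$.

Truncating $\xi$, $\sigma$ and $\Phi$ at order $\epsilon^N$ adds to $H'$ terms
of size $O(\epsilon^{N+1})$, at most linear in $\pi$. They enter the error
estimates as $O(\epsilon^{N+1}/v^2)$. Since $\Phi=V_g+f^2/4+\dots$, the static
potential can be tuned order by order so that $\Phi=v^2w$ up to any power of
$\epsilon$. For $v=\epsilon^k$, with any fixed integer $k\ge1$, the motion is
then governed by the metric (\ref{main}) computed through $\epsilon^{2k}$. The
relative corrections are $O(\epsilon^{2k+2})$, because $\tilde K=O(\epsilon)$.
The NLO result of Ref.~\cite{PS} is the case $k=1$.

The first three orders of Eq.~(\ref{rec}) give
\begin{equation}
\begin{split}
&\xi=(f+a_0+X)\cos t+b\cos2t+c\cos3t+O(\epsilon^4),\\
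&b=\tfrac18Ff,\qquad X=F\,\partial\big(V_g+\tfrac14f^2\big),\\
&a_0=Gf+\tfrac1{16}F^2f+\tfrac38f_if_j\partial_i\partial_jf,\\
&c=\tfrac1{144}F^2f+\tfrac1{72}f_if_j\partial_i\partial_jf .
\end{split}
\label{xi}
\end{equation}

A test is provided by the Mathieu potential $V=(\delta+\epsilon\cos t)x^2/2$.
On its lowest stability boundary, $\delta=-\epsilon^2/2+7\epsilon^4/32+\dots$,
there is a positive even periodic solution $\rho(t)$ for every $\epsilon$. We
normalize it by $\av\rho=1$. Then $\varphi=\rho y$ is an exact frame with
$u=0$, and $\gamma^{-1}=\av{\rho^{-2}}$. With
$\rho=1+(\epsilon-\frac7{16}\epsilon^3)\cos t+\frac18\epsilon^2\cos2t+\dots$
this gives $\gamma=1-\frac32\epsilon^2+\frac{261}{128}\epsilon^4+\dots$. The
kinetic coefficient of Ref.~\cite{PS},
$1-\frac32\epsilon^2-10\epsilon^2\delta-\frac{379}{128}\epsilon^4$, takes the
same value on that boundary.

We now turn to the quantum theory. In the Schr\"odinger equation for
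Eq.~(\ref{H}) make the unitary substitution
\begin{equation}
\psi(\varphi(y,t),t)=(\det J)^{-1/2}\exp(i\sigma/\hbar)\,\chi(y,t).
\end{equation}
By Eq.~(\ref{HJ}) the function $\vartheta=\psi\exp(-iS/\hbar)$ obeys
\begin{equation}
i\hbar\big(\partial_t+\partial S\cdot\partial+\tfrac12\Delta S\big)\vartheta
=\big(-\tfrac12\hbar^2\Delta+u\big)\vartheta .
\end{equation}
Since $\partial_t\ln\det J=\Delta S$, the left side equals
$i\hbar(\det J)^{-1/2}\partial_t\chi$. The operator
$-i\hbar\,\partial/\partial x_a$ becomes
$\frac12(e_{ia}\hat\pi_i+\hat\pi_ie_{ia})$. Squaring it, we find that $\chi$
evolves exactly with the Hamiltonian whose Weyl symbol is
\begin{equation}
H'=\tfrac12(ee^T)_{ij}\pi_i\pi_j+u+\frac{\hbar^2}8(e,e),
\label{Hq}
\end{equation}
where $(e,e)\equiv\partial_je_{ia}\,\partial_ie_{ja}$. The last term is the
familiar ordering correction for a point transformation \cite{GJ}.

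We count $\hbar=vh$ with $h$ fixed, so that the de Broglie wavelength is
comparable to the scale of the field. Then
$ih\partial_t\chi=v\hat K\chi$, and Eqs.~(\ref{Lie}) and (\ref{Keff}) hold with
the bracket $[\cdot,\cdot]/(ih)$.

The error bound also carries over. Let the initial state have square-integrable
derivatives of all orders. The formal solution is
\begin{equation}
\chi=\exp\!\Big(\frac{vZ_1}{ih}\Big)\exp\!\Big(\frac{v^2Z_2}{ih}\Big)\cdots
\chi_s(\tau),
\label{ansatz}
\end{equation}
where $ih\partial_\tau\chi_s=K_\eff\chi_s$ is solved as a series in $v$. Each
coefficient of $\chi_s$ evolves with $\bar K$, with a source given by
differential operators acting on the preceding coefficients. The operator
$\bar K$ is self-adjoint and uniformly elliptic with bounded coefficients, so
its evolution preserves every Sobolev space. Hence all terms of
Eq.~(\ref{ansatz}) have bounded Sobolev norms for $|\tau|\le T$.

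Truncated after $v^{N+1}$, the series satisfies the exact equation up to a
residual of norm $O(v^{N+2})$. The exact propagator is unitary \cite{Kato}, so
by Duhamel's formula the error is $O(|t|v^{N+2})$. Dropping the last term, we
conclude that Eq.~(\ref{ansatz}) through $v^N$ gives the wave function with an
$L^2$ error $O(v^{N+1})$ for $|t|\le T/v$. The constant depends on $h$ and on
the initial state, and again no weak drive is needed.

At leading order Eq.~(\ref{Hq}) adds to Eq.~(\ref{main}) the potential
$\hbar^2Q$ with $Q=\av{(e,e)}/8$. Let $\Delta_\gamma$ be the Laplace--Beltrami
operator, transferred to the flat measure by the factor
$\mu=(\det\gamma)^{1/4}$. The symbol of $-\hbar^2\Delta_\gamma/2$ is
$\frac12\gamma^{ij}\pi_i\pi_j+\hbar^2Q_\gamma$, where
\begin{equation}
Q_\gamma=\tfrac18\partial_i\partial_j\gamma^{ij}
+\tfrac12\mu^{-1}\partial_i(\gamma^{ij}\partial_j\mu).
\end{equation}
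Thus, at any amplitude,
\begin{equation}
\hat H_\eff=-\frac{\hbar^2}2\Delta_\gamma+\Phi+\hbar^2(Q-Q_\gamma)+O(v^4).
\label{LB}
\end{equation}
In the drives (\ref{drive}) the function $u$ is free, and its choice does not
affect $\gamma$ or $Q$. The term $\hbar^2(Q-Q_\gamma)$ can therefore be
cancelled. The construction following Eq.~(\ref{Nash}) then realizes the
covariant Schr\"odinger operator, with any bounded potential, for metrics
arbitrarily close to any given one on $\mathcal D$.

For the metric (\ref{closed}) we work in an eigenbasis of $F$ with eigenvalues
$\lambda_i$ and set $\ell_i=1+\lambda_i\cos t$. From
$\partial_je=-e(\partial_jJ)e$ we get
\begin{equation}
Q=\frac18\sum_{ijk}F_{ijk}^2
\Big\langle\frac{\cos^2t}{\ell_i\,\ell_j\,\ell_k^2}\Big\rangle .
\label{Qclosed}
\end{equation}
To second order in the field $Q=F_{ijk}^2/16$, in agreement with
Ref.~\cite{PS}. To the same order $Q_\gamma=-R/8$ and
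$R=\frac32[F_{ijk}^2-(\Delta f)^2]$, so that
\begin{equation}
Q-Q_\gamma=\tfrac16R+\tfrac1{16}(\Delta f)^2 .
\label{R6}
\end{equation}
It was noted in Ref.~\cite{PS} that the kinetic operator differs from the
covariant Laplacian. Equation~(\ref{R6}) shows that for $\Delta V_f=0$ the
difference is itself geometric: it is a curvature coupling of the type studied
by DeWitt \cite{DeWitt}.

In the example (\ref{R2}) one has $Q_\gamma=-R/8$ exactly, and
Eq.~(\ref{Qclosed}) reduces to
\begin{equation}
Q=\frac{|\mathcal W'''|^2}2
\Big\langle\frac{\cos^2t\,(1+\zeta\cos^2t)}{(1-\zeta\cos^2t)^4}\Big\rangle
=\frac{4+\zeta}{96}R .
\end{equation}
The quantum potential at finite amplitude is therefore
$\hbar^2R\,(1/6+\zeta/96)$.

We can now give the NNLO quantum Hamiltonian of the system (\ref{single}), for
arbitrary $V_g$ and in the standard counting $v\sim\hbar\sim\epsilon$. Its Weyl
symbol is
\begin{equation}
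H_\eff=\tfrac12\gamma^{ij}\pi_i\pi_j+\Phi+\hbar^2Q+\delta H+O(\epsilon^8),
\label{NNLO}
\end{equation}
where $\delta H$ comes from the second term of Eq.~(\ref{Keff}).

Define $A_{ij}=\partial_j(a_0+X)_i$ and the symmetric matrix
$B_{ij}=\partial_jb_i$. Expanding $e=(1+\partial\xi)^{-1}$ with Eq.~(\ref{xi})
gives $e=1+e_0+e_1\cos t+e_2\cos2t+\dots$, where to the required order
\begin{equation}
\begin{split}
e_0={}&\tfrac12(F^2+FA+AF+B^2)+\tfrac38F^4\\
&-\tfrac14(F^2B+FBF+BF^2),\\
e_1={}&-F-A+\tfrac12(FB+BF)-\tfrac34F^3,\\
e_2={}&\tfrac12F^2-B .
\end{split}
\end{equation}
The omitted terms contribute to $\gamma$ and $Q$ only at $O(\epsilon^6)$, so
\begin{equation}
\begin{split}
&\gamma^{-1}=(1+e_0)(1+e_0)^T+\tfrac12\big(e_1e_1^T+e_2e_2^T\big),\\
&Q=\tfrac18(e_0,e_0)+\tfrac1{16}\big[(e_1,e_1)+(e_2,e_2)\big].
\end{split}
\end{equation}

To find $\Phi$ we expand the second line of Eq.~(\ref{rec}) around
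$\xi=f\cos t+b\cos2t$. On this path the oscillating part of
$\ddot\xi+\partial V$ is $a_0\cos t+9c\cos3t+O(\epsilon^4)$. The rest of $\xi$
therefore contributes $(a_0^2+9c^2-X^2)/4$. Denoting by $V^{(n)}[\dots]$ the
$n$th derivative contracted with the listed vectors, we obtain
\begin{equation}
\begin{split}
\Phi={}&V_g+\tfrac14f^2+\tfrac14f\!\cdot\!Gf+b^2+\tfrac1{16}V_f^{(3)}[f^3]\\
&+\tfrac14b\!\cdot\!Gb+\tfrac18V_g^{(3)}[f^2b]+\tfrac1{64}V_g^{(4)}[f^4]\\
&+\tfrac18V_f^{(3)}[fb^2]+\tfrac1{24}V_f^{(4)}[f^3b]
+\tfrac1{384}V_f^{(5)}[f^5]\\
&+\tfrac14\big(a_0^2+9c^2-X^2\big).
\end{split}
\end{equation}

It remains to compute $\delta H$. Put $D=\pi\cdot\partial$,
$\Xi=D^2V_f=F_{ij}\pi_i\pi_j$ and $H_0=\pi^2/2+V_g+f^2/4$. The oscillating part
of Eq.~(\ref{Hq}) is $-\Xi\cos t+O(\epsilon^4)$. Hence
$\delta H=\frac14\{\Xi,\{\Xi,H_0\}\}$ with the Moyal bracket
\begin{equation}
\{\cdot,\cdot\}=\Pi-\frac{\hbar^2}{24}\Pi^3+\frac{\hbar^4}{1920}\Pi^5-\dots,
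\end{equation}
where $\Pi=\overleftarrow{\partial}_{\!y}\cdot\overrightarrow{\partial}_{\!\pi}
-\overleftarrow{\partial}_{\!\pi}\cdot\overrightarrow{\partial}_{\!y}$. The
inner bracket has no quantum correction and equals $C=D^3V_f-2\pi\cdot X$. The
outer one terminates after the three terms
\begin{equation}
\begin{split}
\Xi\,\Pi\,C={}&3(D^2f)^2-2Df\!\cdot\!D^3f-2X\!\cdot\!D^2f\\
&+4(Df)_i\,\pi\!\cdot\!\partial_iX,\\
\Xi\,\Pi^3C={}&24F_{ijk}D^2F_{ijk}-36(DF_{ijk})^2\\
&-12F_{ijk}\partial_j\partial_kX_i,\\
\Xi\,\Pi^5C={}&120F_{ijklm}^2 .
\end{split}
\end{equation}
This completes Eq.~(\ref{NNLO}) with
\begin{equation}
\begin{split}
\delta H={}&\tfrac34(D^2f)^2-\tfrac12Df\!\cdot\!D^3f-\tfrac12X\!\cdot\!D^2f\\
&+(Df)_i\,\pi\!\cdot\!\partial_iX+\frac{\hbar^4}{64}F_{ijklm}^2\\
&+\frac{\hbar^2}8\Big[3(DF_{ijk})^2-2F_{ijk}D^2F_{ijk}\\
&\qquad\quad+F_{ijk}\partial_j\partial_kX_i\Big].
\end{split}
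\label{dH}
\end{equation}

The result passes two independent checks. First, at $\hbar=0$ the canonical
transformation $H_\eff\to H_\eff+\{Y,H_0\}$, with
$Y=Df\cdot X-\frac13Df\cdot D^2f$, turns it into the Legendre transform of the
$d$-dimensional Lagrangian in Eqs.~(18) and (19) of Ref.~\cite{BP}.

Second, take $d=1$, $V_g=0$ and $V_f=\epsilon\cos kx$. Second-order
perturbation theory shifts the quasienergy of a plane wave by
$(\epsilon^2/8)\sum_\pm E_\pm/(\hbar^2-E_\pm^2)$, where
$E_\pm=\hbar^2k^2/2\pm\hbar kp$. The expansion of this shift is
\begin{equation}
\begin{split}
\frac{\epsilon^2k^2}8\Big[&1+3k^2p^2+\tfrac14\hbar^2k^4+5k^4p^4\\
&+\tfrac52\hbar^2k^6p^2+\tfrac1{16}\hbar^4k^8+\dots\Big].
\end{split}
\end{equation}
It coincides with the spatial average of the terms of Eq.~(\ref{NNLO}) that are
quadratic in $V_f$.

Let us place these results among earlier ones. The expansions of
Refs.~\cite{Rahav,Beneke,PS,BP} are perturbative in the amplitude, so each
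order of the metric requires a new calculation. General recursions for Floquet
Hamiltonians \cite{Goldman,Venkatraman} and error bounds for unbounded
operators \cite{Burgarth} are available, and Eq.~(\ref{Keff}) is the usual van
Vleck formula. What is new is the frame in which it is applied. There a single
average replaces the NLO calculation and a single double bracket supplies the
NNLO. The classical limit of Eq.~(\ref{NNLO}) is due to Ref.~\cite{BP}, while
its $O(\epsilon^6)$ quantum terms are, to our knowledge, new.

Comoving coordinates have a long history. They generalize the
Kramers--Henneberger transformation \cite{Henneberger} and were used in
many-body theory by Tokatly \cite{Tokatly}. Potentials that enforce a
prescribed flow appear in shortcuts to adiabaticity \cite{Patra}, and geodesic
motion along a flat direction is the idea of Manton's approximation
\cite{Manton}. In control theory, scalar potentials are known to generate large
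classes of finite-time quantum and classical transformations
\cite{Beauchard,Kazandjian}. Here we obtain instead one periodic drive with an
explicit static generator. Curved-space kinetic operators have also been
obtained with non-Hermitian drives \cite{Alperin}, whereas all our potentials
are real.

In summary, the metric found in Ref.~\cite{PS} is the first term of an exact
object, the average (\ref{main}). When the ponderomotive force is compensated,
this metric governs the slow classical and quantum motion at leading order. It
has the closed form (\ref{closed}) for the drives (\ref{completion}), and it
can approximate any prescribed metric on a compact region of $\mathbb R^d$. For
a nonlinear drive with strictly one harmonic we have constructed the frame to
all orders in the amplitude, but we do not claim that this series converges.
Our error bounds cover times of order $1/v$, over which the particle crosses
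the curved region, and they do not address heating at much longer times.

\end{document}
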